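\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lf}{\mathfrak{f}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\tensor}{\otimes}
\newcommand{\del}{\partial}
\DeclareMathOperator{\ad}{ad}
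\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Exponential identities of soluble Lie algebras]{A finite basis theorem for exponential\\ identities of soluble Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Through the Baker--Campbell--Hausdorff formula, one group law imposes infinitely many identities on a Lie algebra. We prove that in characteristic zero, and in any given derived length, a computable finite part of these identities implies the rest. Thus the Specht problem has a positive answer for all soluble varieties of Lie algebras which are defined by finitely many group laws or, more generally, by finitely many Lie identities with exponentials. It follows that implication between laws, which is undecidable for soluble groups, is decidable for torsion-free nilpotent groups and for connected Lie groups of any given derived length. The proof descends along the derived series by means of a Hopf formula with coefficients. Examples show that the finite basis theorem fails in characteristic two and in the presence of constants.
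\end{abstract}


\maketitle

\section*{Introduction}
This article deals with two classical questions on identities, finite basis and decidability, at the point where varieties of groups meet varieties of Lie algebras. A group word $w$ determines a Lie series
\[
\log w(e^{x_{1}},\dots,e^{x_{k}})=w_{1}+w_{2}+w_{3}+\cdots,
\]
and a torsion-free nilpotent group, or a connected Lie group, satisfies the law $w=1$ exactly when its Lie algebra satisfies all of the identities $w_{n}=0$. We show that for soluble Lie algebras of any given derived length, finitely many of these identities suffice, and that we can compute how many.

The first question is a case of the \emph{Specht problem}, which asks whether every variety has a finite basis of identities. For associative algebras in characteristic zero it was solved by Kemer~\cite{Kemer}. For Lie algebras the answer is negative in every positive characteristic~\cite{Vaughan-Lee, Drensky}, while in characteristic zero the problem is open~\cite[Problem~8.9]{Survey}. Among the varieties known to have only finitely based subvarieties are those of (nilpotent of class $c$)-by-abelian algebras, by work of Krasil'nikov~\cite{Krasilnikov} which extends that of Bryant and Vaughan-Lee~\cite{BVL}; the variety of abelian-by-(nilpotent of class two) algebras, by work of Volichenko (see~\cite{Survey}); and those generated by a finite-dimensional algebra, by work of Il'tyakov~\cite{Iltyakov}. None of them contains all Lie algebras of derived length three. We restrict the shape of the identities instead, and obtain a result in every derived length.

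The second question is the \emph{identity problem}: to decide whether a law follows from finitely many given laws. Kleiman~\cite{Kleiman} proved that for groups this is impossible, even within one finitely based soluble variety. Passing to characteristic zero does not automatically remove such behaviour: the word problem for finite presentations is unsolvable in the variety of centre-by-(nilpotent of class two)-by-abelian Lie algebras~\cite{Kharlampovich}. For laws, it does. We prove that the identity problem is decidable for torsion-free nilpotent groups of derived length at most $d$, with no bound on the nilpotency class.

Our method is to show that, modulo any term of the derived series, an identity with exponentials satisfies a differential equation whose leading part is non-zero. Three ideas are combined, each of which has a classical ancestor. Averaging over a symmetric group allows us to make substitutions in one tensor factor at a time; symmetric polynomials play a comparable part in~\cite{Krasilnikov}. The Hopf formula, in the form given by the free differential calculus~\cite{Fox}, then identifies the elements which are insensitive to such substitutions with classes in a second homology group, and so replaces a factor of the derived series by earlier ones. Finally, the exponentials are removed one at a time, much as in the derivation--division argument for exponential sums~\cite{Khovanskii}.

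We do not solve the Specht problem for arbitrary soluble varieties. Indeed, the argument neither uses nor proves an ascending chain condition. What it needs is that all identities in the system are components of a single finite expression. We come back to this at the end of the article.

Here is the plan. In Section~\ref{Section-Basic} we define exponential identities and explain how a differential equation yields a finite basis (Proposition~\ref{Proposition-Equation}). Section~\ref{Section-Hopf} contains the homological part of the argument. In Section~\ref{Section-Descent} we prove that the required equation always exists (Theorem~\ref{Theorem-Clean}). In Section~\ref{Section-Main} we deduce the finite basis theorem (Theorems~\ref{Theorem-Basis} and~\ref{Theorem-Laws}), the solution of the identity problem (Theorem~\ref{Theorem-Decidable}) and a version for representations. Section~\ref{Section-Examples} gives examples and two counterexamples, and Section~\ref{Section-Final} lists some questions which remain.

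\section{Basic notions}\label{Section-Basic}
We fix the terminology and reduce the finite basis theorem to a statement about modules. Throughout, $\K$ is a field of characteristic zero, and unadorned tensor products are taken over $\K$.

\subsection{Identities}
Let $\Lf$ be a free Lie algebra of countable rank. The identities of a Lie algebra $L$ form an ideal of $\Lf$ which is stable under all endomorphisms, a \defn{T-ideal}; see~\cite{Bahturin}. Since $\K$ is infinite, a T-ideal contains the multihomogeneous components of each of its elements. It is also stable under every derivation $D$ of $\Lf$: substitute $v+tD(v)$ for each variable $v$ and take the coefficient of $t$. We write $L^{(0)}=L$ and $L^{(i+1)}=[L^{(i)},L^{(i)}]$, so that $L$ has \defn{derived length at most $d$} when $L^{(d)}=0$.

\subsection{Exponential identities}
We use three disjoint lists of variables, $x_{1},\dots,x_{k}$, then $y_{1},\dots,y_{m}$, and $z_{1},\dots,z_{k}$; the last list is auxiliary. Let $F$ be the free group on $g_{1},\dots,g_{k}$, and let $\Lp$ be the free Lie algebra on the symbols $\gamma\cdot v$, where $\gamma\in F$ and $v$ is one of the $y_{l}$ or $z_{j}$. We write $v$ for $1\cdot v$. The group $F$ acts on $\Lp$ by permuting the generators, and we form the skew group algebra
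\[
A=\U(\Lp)\rtimes F,
\]
in which $\gamma u\gamma^{-1}=\gamma\cdot u$. It is the free product of the group algebra $\K[F]$ with the free associative algebra on the $y_{l}$ and $z_{j}$.

Sending $g_{j}$ to $e^{x_{j}}$ defines a homomorphism $r\mapsto \widehat{r}$ from $A$ to the algebra of non-commutative power series in all the variables. We write $r_{n}$ for the component of $\widehat{r}$ of total degree $n$. When $r$ is in $\Lp$, every $r_{n}$ is a Lie polynomial, because $g_{j}$ acts as $e^{\ad x_{j}}$.

\begin{definition}
An \defn{exponential identity} is an element $r$ of $\Lp$ in which the $z_{j}$ do not occur. A Lie algebra \defn{satisfies} $r$ when it satisfies $r_{n}=0$ for all $n$.
\end{definition}

For instance, $[y_{1},g_{1}g_{2}^{-1}\cdot[y_{1},g_{1}\cdot y_{2}]]$ stands for the system of all homogeneous components of $[y_{1},e^{\ad x_{1}}e^{-\ad x_{2}}[y_{1},e^{\ad x_{1}}y_{2}]]$.

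\subsection{Admissible derivations}\label{Subsection-Derivations}
For any choice of elements $a_{j}$ and $a_{v}$ in $\Lp$ there is a unique derivation $D$ of $A$ such that
\[
D(g_{j})=a_{j}g_{j}\qquad\text{and}\qquad D(v)=a_{v},
\]
where $v$ runs through the $y_{l}$ and $z_{j}$. We call $D$ \defn{admissible}, and the chosen elements its \defn{values}. By the Leibniz rule, for each $\gamma\in F$ we have
\begin{equation}\label{Cocycle}
D(\gamma)=c_{\gamma}(D)\,\gamma,
\end{equation}
where $c_{\gamma}(D)\in\Lp$ is a linear combination of $F$-translates of the $a_{j}$. Hence
\begin{equation}\label{Conjugate}
D(\gamma\cdot u)=[c_{\gamma}(D),\gamma\cdot u]+\gamma\cdot D(u)
\end{equation}
for $u\in \Lp$. It follows that $D$ restricts to a derivation of $\Lp$, and so preserves each $\Lp^{(i)}$. If the values of $D$ lie in $\Lp^{(i)}$, then $D(\Lp)\subset\Lp^{(i)}$ and $D(A)\subset \Lp^{(i)}A$. In that case, for any admissible $D'$, also $[D',D]$ is admissible with values in $\Lp^{(i)}$, since
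\[
[D',D](g_{j})=\bigl(D'(a_{j})-D(a'_{j})+[a_{j},a'_{j}]\bigr)g_{j},
\qquad
[D',D](v)=D'(a_{v})-D(a'_{v}).
\]

An admissible derivation is \defn{small} when its values lie in the span of $[\Lp,\Lp]$ and the elements $\gamma\cdot u-u$, where $\gamma\in F$ and $u\in\Lp$. The inner derivation $\ad a$ is small for every $a\in\Lp$, and so is any admissible derivation with values in $\Lp^{(i)}$ for some $i\geq 1$. Besides the small derivations we need the admissible derivation $\del$ given by
\[
\del(g_{j})=z_{j}g_{j}\qquad\text{and}\qquad\del(y_{l})=\del(z_{j})=0.
\]

\subsection{Clean modules}
Let $\Op$ be the free associative algebra with one generator for $\del$ and one for each small derivation. An $\Op$-module is just a vector space with a family of operators; no relations between them are required. On a tensor product of $\Op$-modules each generator acts by the Leibniz rule. Let $\chi\colon\Op\to\K$ be the algebra homomorphism which sends $\del$ to $1$ and all other generators to $0$, and let $\K_{\chi}$ be the corresponding one-dimensional module.

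We call a module \defn{clean} when none of its subquotients is isomorphic to $\K_{\chi}$. We shall twice adjoin further free generators to $\Op$. We then extend $\chi$ by zero on these, and use the same terminology for the larger algebra.

\begin{lemma}\label{Lemma-Clean}
A module is clean if and only if each of its elements is annihilated by some $\delta$ with $\chi(\delta)=1$. Clean modules are closed under subquotients, extensions and arbitrary direct sums.
\end{lemma}
\begin{proof}
If $W/W'\cong\K_{\chi}$ and $u\in W\setminus W'$, then $\delta u\equiv\chi(\delta)u$ modulo $W'$, so no such $\delta$ annihilates $u$. Conversely, if $\chi$ vanishes on the annihilator of $u$, then $\K_{\chi}$ is a quotient of the submodule generated by $u$. Closure under subquotients and extensions holds because $\K_{\chi}$ is simple. The case of direct sums follows, since every element lies in a finite subsum.
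\end{proof}

The next result is the reason for these definitions.

\begin{proposition}\label{Proposition-Equation}
Let $r$ be an exponential identity of degree at most $e$ in the free generators of $\Lp$. Suppose that $\delta r\in\Lp^{(d)}$ for some $\delta\in\Op$ with $\chi(\delta)=1$. Write $\delta=f(\del)+\delta'$, where $f$ is a polynomial and every monomial of $\delta'$ contains a small derivation, and put $q=\deg f$. If a Lie algebra of derived length at most $d$ satisfies $r_{n}=0$ for all $n<q+e$, then it satisfies $r$.
\end{proposition}
\begin{proof}
Note that $f\neq0$, since $f(1)=1$. Any continuous derivation $\Delta$ of the power series algebra satisfies
\begin{equation}\label{Dexp}
\Delta(e^{u})e^{-u}=\frac{e^{\ad u}-1}{\ad u}\Delta(u)
\end{equation}
for every series $u$ without constant term. Given an admissible $D$, define a continuous derivation $\widehat{D}$ by
\[
\widehat{D}(x_{j})=\frac{\ad x_{j}}{e^{\ad x_{j}}-1}\,\widehat{a_{j}}\qquad\text{and}\qquad\widehat{D}(v)=\widehat{a_{v}}.
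\]
Then $\widehat{D}(\widehat{h})=\widehat{D(h)}$ for all $h\in A$, since this holds on generators. The derivation $\widehat{D}$ is an infinite sum of homogeneous derivations of the free Lie algebra, none of which lowers degrees. If $D$ is small, then all of them raise degrees. The degree-preserving part of $\widehat{\del}$ is the derivation $\del_{0}$ which sends $x_{j}$ to $z_{j}$ and kills the other variables.

Let $J$ be the T-ideal of the given Lie algebra. Let $n\geq q+e$, and assume by induction that $r_{1},\dots,r_{n-1}\in J$. As $J$ is stable under derivations,
\[
(\delta r)_{n}\equiv f(\del_{0})\,r_{n}\pmod{J}.
\]
The left hand side lies in $\Lf^{(d)}\subset J$. Taking the part of degree $q$ in the $z_{j}$, we find that $\del_{0}^{q}r_{n}\in J$. Now substitute $x_{j}$ for $z_{j}$. If $r_{n,t}$ denotes the part of $r_{n}$ of degree $t$ in the $x_{j}$, the result is
\[
\sum_{t}t(t-1)\cdots(t-q+1)\,r_{n,t}\in J.
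\]
Only values $t\geq n-e\geq q$ occur, so the coefficients are non-zero. Hence each $r_{n,t}$ is in $J$, and so is $r_{n}$.
\end{proof}

\section{A Hopf formula with operators}\label{Section-Hopf}
By Proposition~\ref{Proposition-Equation}, our task is to prove that $\Lp/\Lp^{(d)}$ is clean. This module is built from the \defn{layers}
\[
\Lb_{i}=\Lp^{(i)}/\Lp^{(i+1)}.
\]
In this section we prepare the replacement of one layer by earlier ones. We fix $i\geq1$ and write
\[
\Lr=\Lp^{(i)},\qquad\Lg=\Lp/\Lr,\qquad\Lb=\Lb_{i},\qquad H=\U(\Lg)\rtimes F=A/\Lr A.
\]
Admissible derivations act on all of these. The adjoint action makes $\Lb_{0},\dots,\Lb_{i}$ into left $H$-modules, and by~\eqref{Conjugate} we have $D(hb)=D(h)b+hD(b)$ on each of them.

Let $I$ be the kernel of the augmentation $A\to\K$ which sends $F$ to $1$ and $\Lp$ to $0$. Since $A$ is the free product of $\K[F]$ and a free associative algebra, $I$ is the free left $A$-module on the $s=2k+m$ elements $g_{j}-1$, $y_{l}$, $z_{j}$ (compare~\cite{Fox}). We denote them by $e_{1},\dots,e_{s}$, and we list the values of an admissible derivation in the same order. Thus $I/\Lr I\cong H^{s}$.

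\begin{lemma}\label{Lemma-Magnus}
There is an exact sequence of left $H$-modules
\begin{equation}\label{Magnus}
0\longrightarrow\Lb\overset{\iota}{\longrightarrow}I/\Lr I\longrightarrow H\longrightarrow\K\longrightarrow0
\end{equation}
whose maps commute with all admissible derivations. Write $\iota_{1},\dots,\iota_{s}\colon\Lb\to H$ for the coordinates of $\iota$. An admissible derivation with values in $\Lr$, having images $b=(b_{1},\dots,b_{s})$ in $\Lb$, acts on $\Lb$ as the $H$-linear map
\[
\theta_{b}\colon u\mapsto\iota_{1}(u)b_{1}+\cdots+\iota_{s}(u)b_{s}.
\]
\end{lemma}
\begin{proof}
The map $I/\Lr I\to H$ has cokernel $\K$ and kernel $\Lr A/\Lr I$. By the Poincar\'e--Birkhoff--Witt theorem, $A$ is a free left $\U(\Lr)$-module. Hence
\[
\Lr A/\Lr I\cong\Lr\U(\Lr)\tensor_{\U(\Lr)}\K\cong\Lr/[\Lr,\Lr]=\Lb.
\]
Under this isomorphism left multiplication corresponds to the adjoint action, because $au-[a,u]=ua$ and $\gamma u-\gamma\cdot u=(\gamma\cdot u)(\gamma-1)$ are in $\Lr I$ for $a\in\Lp$, $\gamma\in F$ and $u\in\Lr$. Admissible derivations map $A$ into $I$ and preserve $\Lr$, so they act on the whole sequence.

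Let $D$ have values in $\Lr$, and write $u\in\Lr$ as $\sum h_{l}e_{l}$ with $h_{l}\in A$. Then
\[
D(u)=\sum D(h_{l})e_{l}+\sum h_{l}D(e_{l}).
\]
The first sum is in $\Lr I$, and $D(e_{l})$ is congruent to the $l$-th value of $D$ modulo $\Lr I$. This gives the formula.
\end{proof}

\subsection{Coefficients}
Let $\Op^{+}$ be obtained from $\Op$ by adjoining a free generator $\rho_{a}$ for each $a\in\Lp$. A \defn{module of coefficients} is a right $H$-module $P$ with an $\Op^{+}$-module structure, such that each $\rho_{a}$ is $H$-linear and
\[
D(ph)=D(p)h+pD(h)
\]
for each generator $D$ of $\Op$. Then $P\tensor_{H}\Lb$ is an $\Op^{+}$-module, and so is $P\tensor Z$ for any $\Op$-module $Z$. In both cases $D$ acts by the Leibniz rule, while $\rho_{a}$ acts on $P$ only.

\begin{lemma}\label{Lemma-Hopf}
Let $P$ be a module of coefficients. The kernel of
\[
1\tensor\iota\colon P\tensor_{H}\Lb\to P\tensor_{H}(I/\Lr I)\cong P^{s}
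\]
is an $\Op^{+}$-submodule. If $P\tensor\Lg$ and $P\tensor\Lambda^{2}\Lg$ are clean over $\Op^{+}$, then so is this kernel.
\end{lemma}
\begin{proof}
The first statement holds because $1\tensor\iota$ commutes with all operators. Since the two middle terms of~\eqref{Magnus} are free, the kernel is isomorphic to $\Tor_{2}^{H}(P,\K)$; this is the Hopf formula with coefficients in $P$. The algebra $H$ is free over its normal subalgebra $\U(\Lg)$, with quotient $H/\Lg H=\K[F]$. So we have the Hochschild--Serre spectral sequence~\cite[XVI.6]{CE}
\[
\Ho_{p}(F,\Ho_{q}(\Lg,P))\Rightarrow\Tor^{H}_{p+q}(P,\K).
\]
As $F$ is free, only the columns $p=0$ and $p=1$ occur, and we obtain a short exact sequence
\begin{equation}\label{HS}
0\to\Ho_{0}(F,\Ho_{2}(\Lg,P))\to\Tor^{H}_{2}(P,\K)\to\Ho_{1}(F,\Ho_{1}(\Lg,P))\to0.
\end{equation}

We must see how the operators act on~\eqref{HS}. For $\rho_{a}$ this is functoriality in $P$. For a generator $D$ of $\Op$, extend scalars to $\K[\varepsilon]/(\varepsilon^{2})$. Then $1+\varepsilon D$ is an automorphism of the augmented algebra $H$ which preserves $\U(\Lg)$, and it acts compatibly on $P$ and on~\eqref{Magnus}. Both the Hopf formula and~\eqref{HS} are natural for such automorphisms. On $\Ho_{q}(\Lg,P)$ the resulting action of $D$ is induced by the Leibniz rule on the Chevalley--Eilenberg complex $P\tensor\Lambda^{\bullet}\Lg$. By~\eqref{Cocycle}, the automorphism $1+\varepsilon D$ induces the identity on $H/\Lg H=\K[F]$. Hence on the outer terms of~\eqref{HS}, the operator $D$ acts through the coefficients $\Ho_{q}(\Lg,P)$ only.

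For an $F$-module $V$, the space $\Ho_{0}(F,V)$ is naturally a quotient of $V$, and $\Ho_{1}(F,V)$ is naturally a subspace of $V^{k}$. So the outer terms of~\eqref{HS} are $\Op^{+}$-subquotients of $P\tensor\Lambda^{2}\Lg$ and of $(P\tensor\Lg)^{k}$, respectively. Lemma~\ref{Lemma-Clean} finishes the proof.
\end{proof}

\subsection{Removing the exponentials}\label{Subsection-Free-Coefficients}
Let $Y$ be a finite tensor product of layers taken from $\Lb_{0},\dots,\Lb_{i}$, with repetitions allowed; the empty product is $\K$. The group $F$ acts diagonally on $Y$, and $\Lp$ acts by the Leibniz rule. We make $Y\tensor H$ into a module of coefficients: $H$ acts by right multiplication on the second factor, the generators of $\Op$ act by the Leibniz rule, and
\[
\rho_{a}(u\tensor h)=au\tensor h+u\tensor ah.
\]

\begin{lemma}\label{Lemma-Twist}
Let $Z$ be an $\Op$-module. If $Y\tensor\U(\Lg)\tensor Z$ is clean over $\Op$, then $Y\tensor H\tensor Z$ is clean over $\Op^{+}$.
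\end{lemma}
\begin{proof}
By~\eqref{Cocycle}, each summand in
\[
Y\tensor H\tensor Z=\bigoplus_{\gamma\in F}Y\tensor\gamma\U(\Lg)\tensor Z
\]
is an $\Op^{+}$-submodule. So it is enough to treat one summand. Consider the linear bijection
\[
\phi\colon Y\tensor\U(\Lg)\tensor Z\to Y\tensor\gamma\U(\Lg)\tensor Z\colon u\tensor h\tensor\zeta\mapsto\gamma u\tensor\gamma h\tensor\zeta.
\]
For a generator $D$ of $\Op$ put $c=c_{\gamma}(D)$. Then $D(\gamma u)=c\gamma u+\gamma D(u)$ and $D(\gamma h)=c\gamma h+\gamma D(h)$, so that
\[
(D-\rho_{c})\circ\phi=\phi\circ D.
\]
Suppose that $W'\subset W$ are $\Op^{+}$-submodules of the summand with $W/W'\cong\K_{\chi}$. They are stable under $D-\rho_{c}$, which acts on their quotient as $\chi(D)$. Hence $\phi^{-1}(W)/\phi^{-1}(W')$ is an $\Op$-subquotient of $Y\tensor\U(\Lg)\tensor Z$ isomorphic to $\K_{\chi}$, contrary to the hypothesis.
\end{proof}

\section{Descent along the derived series}\label{Section-Descent}
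The exterior square and the enveloping algebra in the previous section force us to consider all tensor products of layers, even though in the end we only need the layers themselves. We prove that they are clean by removing one factor at a time.

We keep the notation of Section~\ref{Section-Hopf}. Let $X$ be a finite tensor product of layers taken from $\Lb_{0},\dots,\Lb_{i-1}$, let $n\geq1$, and put
\[
M=X\tensor\Lb^{\tensor n}.
\]
Let $\Theta$ be the vector space of all maps $\theta_{b}$ from Lemma~\ref{Lemma-Magnus}. It is closed under composition, because its elements are $H$-linear. By~\ref{Subsection-Derivations} it is also closed under taking commutators with admissible derivations. For $\theta\in\Theta$ and $1\leq t\leq n$, we write $\theta^{[t]}$ for the operator on $M$ which applies $\theta$ to the $t$-th copy of $\Lb$. Let $\Op'$ be obtained from $\Op$ by adjoining a free generator for each $\theta^{[t]}$.

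\begin{lemma}\label{Lemma-Average}
If $M$ is clean over $\Op'$, then it is clean over $\Op$.
\end{lemma}
\begin{proof}
An admissible derivation with values in $\Lr$ is small and acts as zero on $X$. So for every $\theta\in\Theta$, the operator $\theta^{[1]}+\cdots+\theta^{[n]}$ is the action of a generator of $\Op$ on which $\chi$ vanishes. More generally, for $l\geq1$ put
\[
\sigma(\theta_{1},\dots,\theta_{l})=\sum\theta_{1}^{[t_{1}]}\cdots\theta_{l}^{[t_{l}]},
\]
the sum being over all sequences of distinct indices. We have
\[
\sigma(\theta_{0})\,\sigma(\theta_{1},\dots,\theta_{l})=\sigma(\theta_{0},\theta_{1},\dots,\theta_{l})+\sum_{j=1}^{l}\sigma(\theta_{1},\dots,\theta_{0}\theta_{j},\dots,\theta_{l}).
\]
By induction on $l$, each $\sigma(\theta_{1},\dots,\theta_{l})$ is the action of an element of $\Op$ on which $\chi$ vanishes.

The symmetric group $S_{n}$ permutes the copies of $\Lb$, and this action commutes with that of $\Op$. Let $u\in M$. Applying Lemma~\ref{Lemma-Clean} to the element $(\pi u)_{\pi\in S_{n}}$ of $M^{n!}$, we find $\delta\in\Op'$ with $\chi(\delta)=1$ and $\delta\pi u=0$ for all $\pi$. For a generator $D$ of $\Op$ we have $[D,\theta^{[t]}]=[D,\theta]^{[t]}$. So we may move the new generators to the left and write, as operators on $M$,
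\[
\delta=\delta_{0}+\sum_{\alpha}\tau_{\alpha}\delta_{\alpha}.
\]
Here $\delta_{0}$ and the $\delta_{\alpha}$ are in $\Op$, with $\chi(\delta_{0})=1$, and each $\tau_{\alpha}$ is a non-empty product $\theta_{1}^{[t_{1}]}\cdots\theta_{l}^{[t_{l}]}$ with distinct indices. The operator
\[
\frac{1}{n!}\sum_{\pi}\pi^{-1}\delta\pi=\delta_{0}+\sum_{\alpha}\Bigl(\frac{1}{n!}\sum_{\pi}\pi^{-1}\tau_{\alpha}\pi\Bigr)\delta_{\alpha}
\]
annihilates $u$. Each bracket is a scalar multiple of some $\sigma(\theta_{1},\dots,\theta_{l})$. So this operator is the action of an element of $\Op$ on which $\chi$ takes the value $1$.
\end{proof}

\begin{proposition}\label{Proposition-Descent}
Put $Y=X\tensor\Lb^{\tensor(n-1)}$. If $Y\tensor\Lg^{\tensor l}$ is clean over $\Op$ for all $l\geq0$, then $M=Y\tensor\Lb$ is clean over $\Op$.
\end{proposition}
\begin{proof}
Let $P=Y\tensor H$ be the module of coefficients from~\ref{Subsection-Free-Coefficients}. The $\Op$-module $\U(\Lg)\tensor\Lambda^{q}\Lg$ is a quotient of a direct sum of tensor powers of $\Lg$. By the hypothesis and Lemma~\ref{Lemma-Twist}, it follows that $P\tensor\Lambda^{q}\Lg$ is clean over $\Op^{+}$ for all $q$.

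We identify the $\Op$-module $M$ with $P\tensor_{H}\Lb$. On it, $\rho_{a}$ acts in the same way as the small derivation $\ad a$, since
\[
(\ad a)(u\tensor h\tensor b)=au\tensor h\tensor b+u\tensor(ah-ha)\tensor b+u\tensor h\tensor ab=\rho_{a}(u\tensor h)\tensor b.
\]

Suppose that $M$ is not clean over $\Op$. By Lemma~\ref{Lemma-Average} there are $\Op'$-submodules $W'\subset W$ of $M$ with $W/W'\cong\K_{\chi}$. In particular,
\begin{equation}\label{Central}
(1\tensor\theta)(W)\subset W'\qquad\text{for all $\theta\in\Theta$.}
\end{equation}
By the previous paragraph, $W$ and $W'$ are also $\Op^{+}$-submodules, and $W/W'\cong\K_{\chi}$ over $\Op^{+}$. Put
\[
P_{0}=\{p\in P\mid\text{$p\tensor b\in W'$ for all $b\in\Lb$}\}.
\]
This is an $H$-submodule of $P$ which is stable under each $\rho_{a}$. It is stable under each generator $D$ of $\Op$ as well, because $D(p)\tensor b=D(p\tensor b)-p\tensor D(b)$. Thus $\overline{P}=P/P_{0}$ is a module of coefficients. The kernel of $M\to\overline{P}\tensor_{H}\Lb$ is contained in $W'$. Hence the image $\overline{W}$ of $W$ still has $\K_{\chi}$ as a quotient.

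Let $\xi\in W$, and write $(1\tensor\iota)(\xi)=(p_{1},\dots,p_{s})\in P^{s}$. By~\eqref{Central},
\[
p_{1}\tensor b_{1}+\cdots+p_{s}\tensor b_{s}=(1\tensor\theta_{b})(\xi)\in W'
\]
for every choice of $b_{1},\dots,b_{s}$ in $\Lb$. So all $p_{l}$ lie in $P_{0}$. This means that $\overline{W}$ is contained in the kernel of $\overline{P}\tensor_{H}\Lb\to\overline{P}{}^{s}$. But that kernel is clean over $\Op^{+}$ by Lemma~\ref{Lemma-Hopf}, since $\overline{P}\tensor\Lambda^{q}\Lg$ is a quotient of $P\tensor\Lambda^{q}\Lg$. This is a contradiction.
\end{proof}

\begin{theorem}\label{Theorem-Clean}
Every finite tensor product of layers is clean over $\Op$. Consequently, for every $d$, so are $\Lp/\Lp^{(d)}$ and $\U(\Lp/\Lp^{(d)})$.
\end{theorem}
\begin{proof}
We show by induction on $i$ that all tensor products of layers taken from $\Lb_{0},\dots,\Lb_{i}$ are clean. By~\eqref{Conjugate}, the derivation $\del$ acts as zero on $\Lb_{0}$, hence on all its tensor powers. Since $\chi(\del)=1$, this settles the case $i=0$.

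For $i\geq1$ we use a second induction, on the number $n$ of factors $\Lb_{i}$. The case $n=0$ is the first induction hypothesis. Let $n\geq1$, and write the product as $Y\tensor\Lb_{i}$. The module $\Lg$ has a filtration with factors $\Lb_{0},\dots,\Lb_{i-1}$. So $Y\tensor\Lg^{\tensor l}$ has a finite filtration whose factors are tensor products of layers, with $n-1$ factors $\Lb_{i}$ and none of higher index. It is therefore clean, and Proposition~\ref{Proposition-Descent} applies.

Finally, each tensor power of $\Lp/\Lp^{(d)}$ has a finite filtration whose factors are tensor products of layers, and the enveloping algebra is a quotient of the direct sum of these powers.
\end{proof}

\section{Finite bases and the identity problem}\label{Section-Main}
We now draw the conclusions, first for Lie algebras and then for groups.

\begin{theorem}\label{Theorem-Basis}
Let $r$ be an exponential identity over a field of characteristic zero, and let $d\geq1$. There is an integer $N$ such that every Lie algebra of derived length at most $d$ which satisfies $r_{1}=\cdots=r_{N}=0$ satisfies $r_{n}=0$ for all $n$. If $r$ has rational coefficients, then an $N$ valid over all such fields can be computed from $r$ and $d$.

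In particular, the Lie algebras of derived length at most $d$ which satisfy a given finite set of exponential identities form a finitely based variety.
\end{theorem}
\begin{proof}
By Theorem~\ref{Theorem-Clean} and Lemma~\ref{Lemma-Clean} there is $\delta\in\Op$ with $\chi(\delta)=1$ and $\delta r\in\Lp^{(d)}$. Proposition~\ref{Proposition-Equation} gives $N$.

For $\K=\Q$ the elements $\delta$ of $\Op$ can be enumerated, and $\delta r$ can be computed. Whether it lies in $\Lp^{(d)}$ is a finite problem of linear algebra in the free Lie algebra on those generators of $\Lp$ which occur in it. So a search finds a suitable $\delta$, from which we read off $N$. The same $\delta$ serves over any extension of $\Q$.
\end{proof}

\subsection{Group laws}
For $w\in F$, we write $w_{n}$ from now on for the component of degree $n$ of the Lie series $\log\widehat{w}$, as in the introduction. Take $m=k$, and let $D$ be the admissible derivation with $D(g_{j})=y_{j}g_{j}$ whose other values are zero. The element
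\[
r^{w}=c_{w}(D)=D(w)w^{-1}
\]
of $\Lp$ is an exponential identity with integer coefficients. It is the sum of the Fox derivatives of $w$, applied to $y_{1},\dots,y_{k}$.

\begin{lemma}\label{Lemma-Fox}
For every $n$, the elements $w_{1},\dots,w_{n}$ generate the same T-ideal as the elements $r^{w}_{1},\dots,r^{w}_{n}$.
\end{lemma}
\begin{proof}
Apply~\eqref{Dexp} with $\Delta=\widehat{D}$ and $u=\log\widehat{w}$. It shows that, modulo the T-ideal generated by $w_{1},\dots,w_{n-1}$, the element $r^{w}_{n}$ is congruent to $D_{0}(w_{n})$, where $D_{0}$ is the derivation which sends $x_{j}$ to $y_{j}$. Now $D_{0}(w_{n})$ is a consequence of $w_{n}$, and substituting $x_{j}$ for $y_{j}$ in it gives $nw_{n}$. The result follows by induction on $n$.
\end{proof}

\begin{theorem}\label{Theorem-Laws}
There is a computable function $N(\ell,d)$ with the following property. Let $w$ be a group word of length at most $\ell$, and let $L$ be a Lie algebra of derived length at most $d$ over a field of characteristic zero. If $L$ satisfies $w_{n}=0$ for all $n\leq N(\ell,d)$, then $L$ satisfies $w_{n}=0$ for all $n$.
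\end{theorem}
\begin{proof}
For a single word, combine Theorem~\ref{Theorem-Basis} with Lemma~\ref{Lemma-Fox}. Up to renaming the variables there are finitely many words of length at most $\ell$, and we take the largest of the resulting bounds.
\end{proof}

\subsection{The Mal'cev correspondence}\label{Subsection-Malcev}
We recall the standard dictionary; see~\cite[Chapters~9 and~10]{Khukhro}, and~\cite{KMP} for relatively free groups. A finitely generated torsion-free nilpotent group $G$ is a Zariski dense subgroup of the group defined by the Baker--Campbell--Hausdorff formula on a finite-dimensional nilpotent Lie algebra $L_{G}$ over $\Q$. This algebra has the same nilpotency class and the same derived length as $G$, and every finite-dimensional nilpotent Lie algebra over $\Q$ occurs in this way.

On $L_{G}$, the word map of $w$ is the polynomial map $\sum w_{n}$. Hence $G$ satisfies the law $w$ if and only if $L_{G}$ satisfies $w_{n}=0$ for all $n$. The same equivalence holds between a connected real Lie group and its Lie algebra, because a word map is analytic and is given by $\sum w_{n}$ near the identity. Here too the derived lengths agree.

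\begin{theorem}\label{Theorem-Decidable}
Let $S$ be a set of group laws, let $w$ be a word of length at most $\ell$, and let $d\geq1$. Among the groups of derived length at most $d$ which satisfy $S$, the following conditions are equivalent:
\begin{enumerate}
\item $w$ is a law in all torsion-free nilpotent groups of class at most $N(\ell,d)$;
\item $w$ is a law in all torsion-free nilpotent groups;
\item $w$ is a law in all connected real Lie groups.
\end{enumerate}
There is an algorithm which, given $d$, $w$ and a finite set $S$, decides whether these conditions hold.
\end{theorem}
\begin{proof}
Take $\K=\Q$ and $N=N(\ell,d)$. Let $J$ be the T-ideal generated by $\Lf^{(d)}$ and all $v_{n}$ with $v\in S$ and $n\geq1$. We show that each of the three conditions is equivalent to
\begin{equation}\label{Test}
w_{1},\dots,w_{N}\in J.
\end{equation}

If~\eqref{Test} holds, then Theorem~\ref{Theorem-Laws}, applied to $\Lf/J$, shows that all $w_{n}$ are in $J$. Conditions 1, 2 and 3 then follow from~\ref{Subsection-Malcev}, since a law may be checked on finitely generated subgroups.

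Conversely, let $L$ be the quotient of the free Lie algebra on $x_{1},\dots,x_{k}$ by the elements of $J$ which it contains and by all commutators of degree above $N$. By~\ref{Subsection-Malcev}, a group $G$ with $L_{G}=L$ satisfies $S$, has derived length at most $d$ and has class at most $N$. The same is true of a connected Lie group with Lie algebra $\R\tensor_{\Q}L$. So each of the three conditions implies that all $w_{n}$ vanish in $L$. As $J$ is homogeneous, this gives~\eqref{Test}.

Finally, let $S$ be finite. Only generators of $J$ of degree at most $N$ matter in~\eqref{Test}, and there are finitely many of them. The part of $J$ of degree at most $N$ in $x_{1},\dots,x_{k}$ is spanned by the values of their multilinearisations at Lie monomials, bracketed repeatedly with variables. Since $N$ is computable,~\eqref{Test} is a finite problem of linear algebra over $\Q$.
\end{proof}

Thus, although the free groups of a finitely based soluble variety may have unsolvable word problem~\cite{Kleiman}, their largest residually (torsion-free nilpotent) quotients never do. The theorem also has a consequence in which no finite basis is assumed.

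\begin{corollary}
Let $G$ be a relatively free group of derived length at most $d$ which is residually (torsion-free nilpotent). A non-trivial element of $G$ of length at most $\ell$ in the free generators has non-trivial image in a torsion-free nilpotent quotient of class at most $N(\ell,d)$.
\end{corollary}
\begin{proof}
Let $S$ be the set of all laws of $G$, and let $w$ be a word of length at most $\ell$ which represents the element. If it dies in all such quotients, then by relative freeness condition~1 of Theorem~\ref{Theorem-Decidable} holds. By condition~2 it dies in all torsion-free nilpotent quotients of $G$, so it is trivial.
\end{proof}

\subsection{Representations}
A representation of a Lie algebra $L$ \defn{satisfies} an associative polynomial when all values of that polynomial at elements of $L$ act as zero.

\begin{theorem}
Let $r\in\K[F]$, write $r_{n}$ for the component of degree $n$ of $r(e^{x_{1}},\dots,e^{x_{k}})$, and let $d\geq1$. There is an integer $N$ such that a representation of a Lie algebra of derived length at most $d$ which satisfies $r_{0},\dots,r_{N}$ satisfies all $r_{n}$.
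\end{theorem}
\begin{proof}
Take $i=d$ and $Y=Z=\K$ in Lemma~\ref{Lemma-Twist}. By Theorem~\ref{Theorem-Clean}, the module $H$ is clean over $\Op^{+}$, where $\rho_{a}$ is left multiplication by $a$. So $\delta r\in\Lp^{(d)}A$ for some $\delta\in\Op^{+}$ with $\chi(\delta)=1$. The polynomials satisfied by the representation form an ideal $J$ which contains $\Lf^{(d)}$ and is stable under substitution of Lie polynomials. It is therefore multihomogeneous and stable under the derivations of $\Lf$. Left multiplication by a homogeneous component of $\widehat{a}$ preserves $J$ and raises degrees, just as a homogeneous component of a small derivation does. Hence the proof of Proposition~\ref{Proposition-Equation} applies, with $e=0$.
\end{proof}

\section{Examples}\label{Section-Examples}
We first illustrate the statements and the method. In~\ref{Subsection-Counter} we then show that two features of our setting cannot be dispensed with.

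\subsection{An equation found by hand}
Let $r=u+g_{1}\cdot u'$, where $u$ and $u'$ are Lie polynomials in the $y_{l}$. Then $\del r=[z_{1},g_{1}\cdot u']$, so that
\[
(\del-\ad z_{1})\,\del r=0.
\]
The first factor applied kills $u$, and the second, which is $\del$ corrected by $c_{g_{1}}(\del)=z_{1}$, kills what is left. This correction is the one made in Lemma~\ref{Lemma-Twist}. When several group words occur inside one bracket, a single inner derivation no longer corrects all of them, and the rest of Sections~\ref{Section-Hopf} and~\ref{Section-Descent} is needed.

\subsection{The leading term is not enough}
Let $w$ be the product of the metabelian law $[[g_{1},g_{2}],[g_{3},g_{4}]]$ and a left-normed commutator of weight $c\geq5$ in new variables. The first non-zero component of $\log\widehat{w}$ is the metabelian identity, of degree four. But $w$ also forces nilpotency of class less than $c$, and the free metabelian Lie algebra satisfies $w_{n}=0$ for all $n<c$. So the bound in Theorem~\ref{Theorem-Laws} cannot be made to depend only on $d$ and the degree of the leading term.

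\subsection{Strings of variables}\label{Subsection-Strings}
Put $u=[y_{1},y_{2}]$. In characteristic zero, the exponential identity $[g_{1}\cdot u,u]$ is equivalent to the system
\begin{equation}\label{Strings}
[(\ad v_{1})\cdots(\ad v_{n})u,u]=0,\qquad n\geq1.
\end{equation}
Indeed, its components are obtained, up to scalars, by making all $v_{t}$ equal. In the other direction, substitute $\log(e^{v_{1}}\cdots e^{v_{n}})$ for $x_{1}$ and take the part which is linear in each $v_{t}$. The same argument applies when strings of arbitrary length are inserted at finitely many places in any Lie monomial. So Theorem~\ref{Theorem-Basis} shows that all such systems are finitely based in every derived length.

\subsection{Two counterexamples}\label{Subsection-Counter}
The first concerns the characteristic, which we used in Lemma~\ref{Lemma-Average} and in Proposition~\ref{Proposition-Equation}. The second concerns our freedom to make substitutions in every letter, which we used in Proposition~\ref{Proposition-Descent}.

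\begin{example}
The system~\eqref{Strings} makes sense over any field. Vaughan-Lee~\cite{Vaughan-Lee} proved that in characteristic two, the centre-by-metabelian Lie algebras which satisfy it form a variety with no finite basis. These algebras have derived length at most three. So the conclusion of~\ref{Subsection-Strings} fails in characteristic two.
\end{example}

\begin{example}
Let $N$ be odd. On $\K\tau\oplus\K[t]\oplus\K\zeta$ define a bracket for which $\zeta$ is central, $[\tau,p]=tp$, and $[p,q]$ is $\zeta$ times the coefficient of $t^{N}$ in $p(-t)q(t)$, for $p$, $q\in\K[t]$. This pairing is alternating and satisfies $[tp,q]+[p,tq]=0$. So we obtain a Lie algebra $L_{N}$ of derived length at most three. Let $u$ be the constant polynomial $1$. For $x=\alpha\tau+p+\beta\zeta$ and $n\geq1$, the element $(\ad x)^{n}u$ is congruent to $\alpha^{n}t^{n}$ modulo $\K\zeta$. Hence $[u,(\ad x)^{n}u]$ vanishes for all $x$ when $n\neq N$, and equals $\alpha^{N}\zeta$ when $n=N$. So if $u$ is treated as a constant, no finite set of components of $[u,e^{\ad x}u]$ implies the others.
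\end{example}

\section{Final remarks}\label{Section-Final}

\subsection{Infinite systems}
Theorem~\ref{Theorem-Basis} concerns the full sequence of components of one exponential identity. It says nothing about a subsequence, nor about infinitely many exponential identities. Since every Lie polynomial is an exponential identity, the latter case is the Specht problem for soluble varieties itself. An intermediate question is whether every set of group laws is equivalent to a finite subset on torsion-free nilpotent groups of given derived length.

\subsection{The size of the bound}
We compute $N(\ell,d)$ by a search, and we have no explicit estimate for it. Is it bounded by a polynomial in $\ell$ when $d$ is fixed?

\subsection{Other exponentials}
In an exponential identity, each $x_{j}$ occurs only through the integral powers of $e^{\ad x_{j}}$. Rational powers can be reached by rescaling the variables. Our proof does not cover identities in which both $e^{\ad x}$ and $e^{\lambda\ad x}$ occur with $\lambda$ irrational, nor general identities in which $x$ also occurs outside an exponent. In those cases the relevant augmentation ideal is no longer a free module, and Lemma~\ref{Lemma-Hopf} would need a replacement.

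\end{document}
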